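\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ag}[1]{\langle#1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary Lipschitz estimates in almost-periodic homogenization]{A short proof of the boundary Lipschitz estimates in almost-periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zhuge's large scale boundary Lipschitz estimates for elliptic systems whose coefficients are bounded, measurable and almost-periodic in the sense of H.~Weyl. Dirichlet and Neumann problems in $C^{1,\alpha}$ domains are treated together. The only elliptic estimates taken for granted are energy estimates, Meyers' estimate and the classical estimates for constant coefficients. The argument also weakens the Dini-type hypothesis.
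\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the operators
\begin{equation}
\cL_\e=-\dv(A(\cdot/\e)\nabla),\qquad \e>0,
\end{equation}
acting on $\R^m$-valued functions in $\R^d$, $d\ge2$. The matrix $A=(a_{ij}^{\alpha\beta})$ is real and measurable, need not be symmetric, and is subject to two conditions.

(i) Boundedness and strong ellipticity: there is $\mu>0$ such that
\begin{equation}\label{ellipticity}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|\qquad\text{for } y\in\R^d,\ \xi\in\R^{m\times d}.
\end{equation}

(ii) Almost-periodicity in the sense of H.~Weyl, written $A\in APW^2(\R^d)$: the entries of $A$ are limits of trigonometric polynomials in the semi-norm
\[
\limsup_{R\to\infty}\sup_{x\in\R^d}\Big(\fint_{B(x,R)}|h|^2\Big)^{1/2}.
\]

Zhuge \cite{Z} proved that, under a Dini-type condition, solutions of $\cL_\e u_\e+\lambda u_\e=F$ have gradients whose $L^2$ averages near a $C^{1,\alpha}$ boundary are bounded at all scales $r\ge\e$. Our goal is a simple proof of this theorem.

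Uniform Lipschitz estimates were first obtained for periodic coefficients by compactness, in \cite{AL} for Dirichlet problems and in \cite{KLS} for Neumann problems. Armstrong and Smart \cite{ASm} replaced compactness by an excess decay iteration driven by a rate of convergence. This scheme was carried to uniformly almost-periodic coefficients in \cite{AS}, streamlined in \cite{S17}, and combined in \cite{Z} with the corrector theory of Shen and Zhuge \cite{SZ}. It is also the scheme of the recent papers \cite{SXZ,NWXZ}, which concern multiscale and quasi-periodic coefficients.

\subsection{Main results}
Let $\phi:\R^{d-1}\to\R$ satisfy $\phi(0)=0$ and $\norm{\nabla\phi}_{C^\alpha(\R^{d-1})}\le M$, where $0<\alpha<1$. Put
\begin{equation}
\begin{aligned}
D_r&=\{(x',x_d): |x'|<r,\ 0<x_d-\phi(x')<r\},\\
\Delta_r&=\{(x',\phi(x')): |x'|<r\}.
\end{aligned}
\end{equation}
Let $\omega_{k,\sigma}$ be the modulus of \cite{Z}, recalled in \eqref{omega}. Our hypothesis is that, for some $k\ge1$ and $\sigma\in(0,1)$,
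\begin{equation}\label{Dini}
\int_0^1\frac{\omega_{k,\sigma}(r)}{r}\,dr<\infty .
\end{equation}
In \cite{Z} the same condition is imposed on $\omega_{k,\sigma}^{1/2}$. That implies \eqref{Dini}, because $\omega_{k,\sigma}$ is bounded (Lemma \ref{lem_gamma}). So the next two theorems contain Theorems 1.1 and 1.2 of \cite{Z}.

\begin{theorem}[Dirichlet problem]\label{thm_DP}
Assume {\rm (i)}, {\rm (ii)} and \eqref{Dini}. Let $\lambda\in[0,1]$, $p>d$ and $0<\tau<\alpha$. If $u_\e\in H^1(D_2;\R^m)$ solves $\cL_\e u_\e+\lambda u_\e=F$ in $D_2$ and $u_\e=f$ on $\Delta_2$, then
\begin{equation}
\Big(\fint_{D_r}|\nabla u_\e|^2\Big)^{1/2}\le C\bigg\{\Big(\fint_{D_1}|\nabla u_\e|^2\Big)^{1/2}+\norm{f}_{C^{1,\tau}(\Delta_1)}+\norm{F}_{L^p(D_1)}\bigg\}
\end{equation}
whenever $\e\le r\le1$. Here $C=C(A,k,\sigma,p,\tau,\alpha,M)$.
\end{theorem}

\begin{theorem}[Neumann problem]\label{thm_NP}
In Theorem \ref{thm_DP}, replace the boundary condition by the conormal condition $\partial u_\e/\partial\nu_\e=g$ on $\Delta_2$. Then
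\begin{equation}
\Big(\fint_{D_r}|\nabla u_\e|^2\Big)^{1/2}\le C\bigg\{\Big(\fint_{D_1}|\nabla u_\e|^2\Big)^{1/2}+\norm{g}_{C^{\tau}(\Delta_1)}+\norm{F}_{L^p(D_1)}\bigg\}
\end{equation}
whenever $\e\le r\le1$, with the same dependence of $C$.
\end{theorem}

\subsection{Strategy of proof}
The proof in \cite{Z} rests on unit-scale bounds for approximate correctors and their duals from \cite{SZ}. Those bounds require a compactness theorem, a large scale H\"older estimate and a quantitative ergodic theorem. The proof then uses a two-scale expansion, nontangential maximal function estimates in Lipschitz domains, a flatness property and an iteration lemma. None of these results is used here.

The reason is that a Dini condition is unchanged by the substitution $r\mapsto r^a$, $a>0$. We can therefore separate the scales in the problem by powers, and accept any error that is a power of the ratio of two scales. In particular the correctors never have to be estimated at the unit scale. There are three steps.

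(1) The gradient and the flux of the adjoint approximate corrector are close to constants when tested against slowly varying functions (Lemma \ref{lem_average}).

(2) By an integration by parts, local averages of $(A(\cdot/\e)-\hA)\nabla u_\e$ are then small for every solution $u_\e$ (Lemma \ref{lem_flux}). This is an interior statement. By duality it gives an $L^2$ rate of convergence under either boundary condition (Theorem \ref{thm_rate}).

(3) Let $v_j$ be the homogenized replacement of $u_\e$ in $D_{4^{-j}}$. The differences $v_j-v_{j-1}$ are small solutions of a constant coefficient system with zero boundary data. We add up their Lipschitz bounds and apply Gronwall's inequality.

Each step has antecedents. Higher-order differences and the induction in Lemma \ref{lem_diff} are due to Armstrong, Gloria and Kuusi \cite{AGK}, and were adapted to Weyl's class in \cite{SZ}. Lemma \ref{lem_average} is a crude substitute for their ergodic theorem, close to the case $k=1$ in \cite[Section 4]{SZ}. Lemma \ref{lem_flux} quantifies the div-curl argument of Murat and Tartar \cite{MT}. Estimating the flux of an arbitrary solution in a weak norm is a central idea of the coarse-graining theory of Armstrong and Kuusi \cite{AK}, and duality is a standard route to $L^2$ rates \cite{Su}. Step (3) is modeled on X.-J.~Wang's proof of the Schauder estimates \cite{W}. What we add is the observation that, with power-separated scales, these elementary devices suffice for the whole theorem.

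\subsection{Further results and discussions}
The same argument gives a condition that involves only the modulus of almost-periodicity $\rho_k$ defined in \eqref{rho}.

\begin{theorem}\label{thm_rho}
In Theorems \ref{thm_DP} and \ref{thm_NP}, condition \eqref{Dini} may be replaced by
\begin{equation}\label{Dini_rho}
\int_1^\infty\frac{\rho_k(t,t)}{t}\,dt<\infty\qquad\text{for some }k\ge1.
\end{equation}
\end{theorem}

For instance, $\rho_k(L,L)\le C\{\ln(1+L)\}^{-a}$ suffices with $a>1$, where \cite{Z} asks for $a>3$. Theorem \ref{thm_rho} is proved in Section 5 and is not needed for the main results. We do not revisit the H\"older and Rellich estimates of \cite{Z}.

We write $B_R=B(0,R)$. Constants $C$ depend at most on the parameters listed in Theorem \ref{thm_DP}.

\section{Preliminaries for almost-periodic homogenization}

\subsection{Homogenization}
Let $\norm{h}_{B^2}=\limsup_{R\to\infty}(\fint_{B_R}|h|^2)^{1/2}$. Every $h$ in the $B^2$ closure of the trigonometric polynomials has a mean value $\ag{h}=\lim_{R\to\infty}\fint_{B_R}h$. Let $V^2_{\rm pot}$ be the $B^2$ closure of the gradients of $\R^m$-valued trigonometric polynomials. For $\xi\in\R^{m\times d}$, let $\psi\xi$ be the element of $V^2_{\rm pot}$ for which $\ag{A(\xi+\psi\xi)\cdot\Psi}=0$ for all $\Psi\in V^2_{\rm pot}$. The homogenized matrix and operator are
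\[
\hA\xi=\ag{A(\xi+\psi\xi)},\qquad \cL_0=-\dv(\hA\nabla).
\]
We denote by $\psi^*$ the corresponding field for the adjoint matrix $A^*$. It is classical (see \cite{JKO} or \cite[Section 2]{SZ}) that
\begin{equation}\label{Ahat}
\hA\xi\cdot\xi\ge\mu|\xi|^2,\qquad \ag{A^*(\xi+\psi^*\xi)}=(\hA)^*\xi .
\end{equation}

\subsection{Almost-periodicity and approximate correctors}
Let
\[
\norm{h}_{S^q_R}=\sup_{x\in\R^d}\Big(\fint_{B(x,R)}|h|^q\Big)^{1/q}.
\]
These norms are translation invariant and nondecreasing in $q$. By covering,
\begin{equation}\label{cover}
\norm{h}_{S^q_R}\le C\norm{h}_{S^q_r}\quad\text{for } r\le R,\qquad \norm{h}_{B^2}\le C\norm{h}_{S^2_r}.
\end{equation}
If $\norm{h}_{S^2_r}<\infty$, then a shell of bounded width along $\partial B_R$ contributes $O(1/R)$ to the average of $h$ over $B_R$. Hence
\begin{equation}\label{shell}
\fint_{B(y,R)}h-\fint_{B_R}h\to0\quad\text{as }R\to\infty,\text{ locally uniformly in }y.
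\end{equation}
By the divergence theorem, $\fint_{B_R}\nabla h\to0$ for the same reason, provided that $\norm{\nabla h}_{S^2_r}$ is finite too.

For $T>0$ and $\norm{H}_{S^2_T}<\infty$, the system $-\dv(A\nabla w)+T^{-2}w=\dv H$ in $\R^d$ has a unique solution with $w$ and $\nabla w$ bounded in $S^2_T$. The energy estimate and Meyers' estimate give an exponent $\bar q>2$ such that
\begin{equation}\label{energy}
T^{-1}\norm{w}_{S^2_T}+\norm{\nabla w}_{S^q_T}\le C\norm{H}_{S^q_T}\qquad\text{for }2\le q\le\bar q;
\end{equation}
see \cite[beginning of Section 3]{SZ}. This uses only \eqref{ellipticity}, so it applies equally to $A^*$ and its translates. The approximate corrector $\chi_T\xi$ is the solution with $H=A\xi$, and $\chi_T^*\xi$ is defined likewise with $A^*$.

Let $\Delta_{yz}h=h(\cdot+y)-h(\cdot+z)$. Given pairs $(y_i,z_i)$ indexed by $P=\{1,\dots,k\}$, and a subset $Q\subset P$, set
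\[
\Delta_Q=\prod_{i\in Q}\Delta_{y_iz_i},\qquad
\Sigma_R(Q)=\sum\norm{\Delta_{Q_1}A}_{S_R^{p_k}}\cdots\norm{\Delta_{Q_n}A}_{S_R^{p_k}},\qquad \frac{k}{p_k}=\frac12-\frac1{\bar q}.
\]
The sum runs over all partitions of $Q$ into nonempty sets $Q_1,\dots,Q_n$, and $\Sigma_R(\emptyset)=1$. The moduli of \cite{SZ,Z} are
\begin{gather}
\rho_k(L,R)=\sup_{y_1}\inf_{|z_1|\le L}\cdots\sup_{y_k}\inf_{|z_k|\le L}\Sigma_R(P),\label{rho}\\
\Theta_{k,\sigma}(T)=\int_1^T\inf_{1\le L\le t}\Big\{\rho_k(L,t)+e^{-ct^2/L^2}\Big\}\Big(\frac Tt\Big)^\sigma dt,\notag\\
\omega_{k,\sigma}(1/T)=\norm{\psi-\nabla\chi_T}_{B^2}+\norm{\psi^*-\nabla\chi^*_T}_{B^2}+T^{-1}\Theta_{k,\sigma}(T),\label{omega}
\end{gather}
where $c=c(d,k)>0$. We shall work instead with
\begin{equation}
\gamma_0(T)=\rho_k(T^{1/3},T)+T^{-1/3},\qquad \gamma(T)=\gamma_0(T)+\norm{\psi^*-\nabla\chi_T^*}_{B^2},\qquad T\ge1.
\end{equation}

\begin{lemma}\label{lem_gamma}
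The functions $\omega_{k,\sigma}$ and $\gamma$ are bounded, and for $T\ge8$,
\[
\gamma(T)\le C\big\{\omega_{k,\sigma}(T^{-1/3})+\omega_{k,\sigma}(T^{-1})+T^{-1/3}\big\}.
\]
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{cover}, \eqref{energy} and $\rho_k\le C$. Let $s=T^{1/3}\ge2$. Since $\rho_k$ is nonincreasing in its first argument, \eqref{cover} gives $\rho_k(s,T)\le C\rho_k(L,t)$ for $1\le L\le t\le s$. Integrating over $s/2\le t\le s$, we get
\[
\rho_k(s,T)\le Cs^{-1}\Theta_{k,\sigma}(s)\le C\omega_{k,\sigma}(1/s).\qedhere
\]
\end{proof}

Fix $T\ge1$ and $\xi\in\R^{m\times d}$ with $|\xi|=1$, and write
\[
\chi=\chi_T^*\xi,\qquad b=A^*(\xi+\nabla\chi)-(\hA)^*\xi .
\]
Then $\dv b=T^{-2}\chi$, so \eqref{energy} gives
\begin{equation}\label{basic}
\norm{\nabla\chi}_{S_T^{\bar q}}+\norm{b}_{S^2_T}+T\norm{\dv b}_{S^2_T}\le C.
\end{equation}
Choose $R_n\to\infty$ such that $\fint_{B_{R_n}}b$ converges, and call the limit $\bar b$. By \eqref{Ahat}, the field $b-A^*(\nabla\chi-\psi^*\xi)$ has mean value zero. Hence
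\begin{equation}\label{bbar}
|\bar b|\le C\norm{\psi^*-\nabla\chi_T^*}_{B^2}.
\end{equation}

\begin{lemma}\label{lem_diff}
For any choice of the pairs $(y_i,z_i)$,
\[
\norm{\Delta_P\nabla\chi}_{S^2_T}+\norm{\Delta_Pb}_{S^2_T}\le C\Sigma_T(P).
\]
\end{lemma}

\begin{proof}
Let $U=\xi+\nabla\chi$ and $1/q_j=1/\bar q+j/p_k$, so that $\bar q=q_0>\dots>q_k=2$. We show by induction on $j=|Q|$ that
\begin{equation}\label{induction}
\norm{\Delta_QU}_{S_T^{q_j}}+\norm{\Delta_Q(A^*U)}_{S_T^{q_j}}\le C\Sigma_T(Q).
\end{equation}
The case $j=k$ is the lemma, and the case $j=0$ follows from \eqref{basic}.

Let $j\ge1$. Iterating the rule $\Delta_{yz}(h_1h_2)=h_1(\cdot+z)\Delta_{yz}h_2+(\Delta_{yz}h_1)h_2(\cdot+y)$ gives
\begin{equation}\label{Leibniz}
\Delta_Q(A^*U)=\widetilde A\,\nabla\Delta_Q\chi+H .
\end{equation}
Here $\widetilde A$ is a translate of $A^*$, and $H$ is the sum, over nonempty $Q'\subset Q$, of a translate of $\Delta_{Q'}A^*$ times a translate of $\Delta_{Q\setminus Q'}U$. By H\"older's inequality and the induction hypothesis,
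\[
\norm{H}_{S_T^{q_j}}\le C\sum_{Q'}\norm{\Delta_{Q'}A}_{S_T^{p_k}}\norm{\Delta_{Q\setminus Q'}U}_{S_T^{q_{j-1}}}\le C\Sigma_T(Q).
\]
Applying $\Delta_Q$ to the equation $-\dv(A^*U)+T^{-2}\chi=0$, we find
\[
-\dv(\widetilde A\,\nabla\Delta_Q\chi)+T^{-2}\Delta_Q\chi=\dv H .
\]
Now \eqref{energy} bounds the first term in \eqref{induction}, and \eqref{Leibniz} then bounds the second.
\end{proof}

\begin{lemma}\label{lem_average}
Let $Z$ be either $\nabla\chi$ or $b-\bar b$. If $L>0$ and $\Phi\in H^1(\R^d;\R^{m\times d})$ vanishes outside a ball of radius $2T$, then
\[
\Big|\int Z\cdot\Phi\Big|\le CT^{d/2}\big\{\rho_k(L,T)\norm{\Phi}_{L^2}+L\norm{\nabla\Phi}_{L^2}\big\}.
\]
\end{lemma}

\begin{proof}
We must estimate $h(0)$, where $h(x)=\int Z(x+y)\cdot\Phi(y)\,dy$. By \eqref{basic} and Lemma \ref{lem_diff}, the function $h$ is bounded, and
\begin{equation}\label{hbounds}
\norm{\nabla h}_\infty\le CT^{d/2}\norm{\nabla\Phi}_{L^2},\qquad \norm{\Delta_Ph}_\infty\le CT^{d/2}\,\Sigma_T(P)\norm{\Phi}_{L^2}.
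\end{equation}
The averages of $Z$ over $B_{R_n}$ tend to zero. By \eqref{shell}, so do those of $h$, and
\[
h(x)=-\lim_{n\to\infty}\fint_{B_{R_n}}\Delta_{y0}h(x)\,dy .
\]
Thus $\norm{h}_\infty\le\sup_y\norm{\Delta_{y0}h}_\infty$. Each $\Delta_{y0}h$ is again a bounded function whose averages tend to zero. Using this inequality $k$ times, we therefore obtain
\[
\norm{h}_\infty\le\sup_{y_1,\dots,y_k}\norm{\Delta_{y_10}\cdots\Delta_{y_k0}h}_\infty .
\]
Given $y_1,\dots,y_k$ and $\delta>0$, use \eqref{rho} to choose $z_1,\dots,z_k$ successively, with $|z_i|\le L$ and $\Sigma_T(P)\le\rho_k(L,T)+\delta$. Replace the factors $\Delta_{y_i0}$ by $\Delta_{y_iz_i}$ one at a time. These operators commute, have norm at most $2$ on $L^\infty$, and differ by $\Delta_{z_i0}$. Hence
\[
\norm{\Delta_{y_10}\cdots\Delta_{y_k0}h}_\infty\le\norm{\Delta_Ph}_\infty+k2^{k-1}L\norm{\nabla h}_\infty .
\]
Insert \eqref{hbounds} and let $\delta\to0$.
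\end{proof}

\subsection{A common framework for the two boundary conditions}
For $0<r\le1$ write
\[
\norm{h}_r=\Big(\fint_{D_r}|h|^2\Big)^{1/2}.
\]
The shear $(x',x_d)\mapsto(x',x_d-\phi(x'))$ is bi-Lipschitz, preserves volume and maps $D_r$ onto a cylinder. So the Poincar\'e inequalities in $D_r$ hold with constant $Cr$. Also, $r^{-1}\phi(r\,\cdot)$ satisfies the same bounds as $\phi$, so estimates in $D_1$ rescale to $D_r$.

In the Dirichlet case we set
\[
V_r=H_0^1(D_r;\R^m),\qquad g=0,\qquad N=\norm{f}_{C^{1,\tau}(\Delta_1)}.
\]
In the Neumann case we set
\[
V_r=\{\varphi\in H^1(D_r;\R^m):\varphi=0\text{ on }\partial D_r\setminus\Delta_r\},\qquad N=\norm{g}_{C^\tau(\Delta_1)}.
\]
Extension by zero embeds $V_r$ in $V_s$ for $r\le s$. In both cases, a solution of $\cL_\e u=G$ satisfies
\begin{equation}\label{weak}
\int_{D_r}A(x/\e)\nabla u\cdot\nabla\varphi=\int_{D_r}G\cdot\varphi+\int_{\Delta_r}g\cdot\varphi\qquad\text{for all }\varphi\in V_r .
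\end{equation}
Its \emph{homogenized replacement} in $D_r$ is the unique $v\in u+V_r$ such that
\begin{equation}\label{replacement}
\int_{D_r}\hA\nabla v\cdot\nabla\varphi=\int_{\Delta_r}g\cdot\varphi\qquad\text{for all }\varphi\in V_r .
\end{equation}
Thus $\cL_0v=0$ in $D_r$, and $v$ has the same Dirichlet or Neumann data on $\Delta_r$ as $u$.

We need two classical facts about $\cL_0$. The first is a consequence of the boundary Schauder estimate \cite{ADN,Gi}. If $v\in H^1(D_1;\R^m)$ solves $\cL_0v=0$ in $D_1$, with $v=f$ or $\partial v/\partial\nu_0=g$ on $\Delta_1$, then
\begin{equation}\label{Schauder}
\norm{\nabla v}_{L^\infty(D_{1/2})}\le C\{\norm{v}_1+N\}.
\end{equation}

For the second, let $w\in L^2(D_1;\R^m)$, and let $z\in V_1$ solve the adjoint problem
\begin{equation}\label{dual}
\int_{D_1}\hA\nabla\varphi\cdot\nabla z=\int_{D_1}w\cdot\varphi\qquad\text{for all }\varphi\in V_1 .
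\end{equation}
There is $q=q(d,m,\mu,M)>2$ such that, for $0<s\le1$,
\begin{equation}\label{Meyers}
\norm{z}_1+\norm{\nabla z}_{L^q(D_1)}+s\norm{\nabla^2z}_{L^2(\{x\in D_1:\,\dist(x,\partial D_1)>s\})}\le C\norm{w}_1 .
\end{equation}
The three terms are bounded by the energy estimate, Meyers' global estimate \cite{Me,Gi,Gr} and the interior $H^2$ estimate, respectively. Meyers' estimate is needed only for the Dirichlet problem in a cylinder, with bounded measurable coefficients: apply the shear and, in the Neumann case, reflect evenly across the base.

\section{Convergence rates in Lipschitz domains}

With $q$ as in \eqref{Meyers}, let $\kappa=\frac14-\frac1{2q}$ and
\begin{equation}
\eta(\e)=\inf_{1\le T\le1/\e}\big\{\gamma(T)+(\e T)^\kappa\big\},\qquad 0<\e\le1 .
\end{equation}
This function is bounded and nondecreasing. Taking $T=\e^{-1/2}$ and using Lemma \ref{lem_gamma}, we get, for $\e\le1/64$,
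\[
\eta(\e)\le C\big\{\omega_{k,\sigma}(\e^{1/6})+\omega_{k,\sigma}(\e^{1/2})+\e^{1/6}+\e^{\kappa/2}\big\}.
\]
After changes of variables, \eqref{Dini} therefore implies
\begin{equation}\label{Dini_eta}
\int_0^1\frac{\eta(s)}{s}\,ds<\infty .
\end{equation}
The result of this section is the following.

\begin{theorem}\label{thm_rate}
Let $\e\le r\le1$. Suppose that $u\in H^1(D_r;\R^m)$ satisfies \eqref{weak} with $G\in L^2(D_r;\R^m)$, and let $v$ be its homogenized replacement in $D_r$. Then
\[
r^{-1}\norm{u-v}_r\le C\big\{\eta(\e/r)\norm{\nabla u}_r+r\norm{G}_r\big\}.
\]
\end{theorem}

Fix an even, nonnegative $\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$, and let $\zeta_t=t^{-d}\zeta(\cdot/t)$. Recall that
\begin{equation}\label{mollify}
\norm{w-\zeta_t*w}_{L^2(B(x,R))}\le t\norm{\nabla w}_{L^2(B(x,R+t))}.
\end{equation}

\begin{lemma}\label{lem_flux}
Let $T\ge1$, and let $u\in H^1(B(x,2T);\R^m)$ solve $-\dv(A\nabla u)=G$, with $G\in L^2$. Then
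\[
\big|\zeta_T*\big((A-\hA)\nabla u\big)(x)\big|\le C\gamma(T)\Big(\fint_{B(x,2T)}|\nabla u|^2+T^2|G|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $\norm{h}=(\fint_{B(x,2T)}|h|^2)^{1/2}$, and we normalize $\norm{\nabla u}+T\norm{G}=1$. Let $\vartheta=\zeta_T(x-\cdot)$ and $\ell=T^{2/3}$. For a unit $\xi$, the definition of $b$ gives
\begin{equation}\label{identity}
(A-\hA)\nabla u\cdot\xi=b\cdot\nabla u-A\nabla u\cdot\nabla\chi .
\end{equation}
Both products on the right have the form $Y\cdot\nabla w$ with
\[
\norm{Y}+T\norm{\dv Y}+\norm{\nabla w}\le C,
\]
by \eqref{basic} and the equation for $u$. For such a product, integration by parts and \eqref{mollify} give
\[
\Big|\int\vartheta\,Y\cdot\nabla(w-\zeta_\ell*w)\Big|=\Big|\int(\vartheta\dv Y+Y\nabla\vartheta)\cdot(w-\zeta_\ell*w)\Big|\le\frac{C\ell}{T}=CT^{-1/3}.
\]
We may thus mollify the two gradients in \eqref{identity}, which yields
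\[
\int\vartheta\,(A-\hA)\nabla u\cdot\xi=\int b\cdot\Phi_1-\int\nabla\chi\cdot\Phi_2+O(T^{-1/3}),
\]
where $\Phi_1=\vartheta\,(\zeta_\ell*\nabla u)$ and $\Phi_2=\zeta_\ell*(\vartheta A\nabla u)$. These functions vanish outside $B(x,2T)$, and
\[
\norm{\Phi_i}_{L^2}+\ell\norm{\nabla\Phi_i}_{L^2}\le CT^{-d/2}.
\]
Apply Lemma \ref{lem_average} to each of them with $L=T^{1/3}$, so that $L/\ell=T^{-1/3}$. We obtain
\begin{equation}\label{flux}
\Big|\zeta_T*\big((A-\hA)\nabla u\big)(x)\cdot\xi-\bar b\cdot(\zeta_T*\zeta_\ell*\nabla u)(x)\Big|\le C\gamma_0(T)\big\{\norm{\nabla u}+T\norm{G}\big\}.
\end{equation}
The term containing $\bar b$ is at most $C|\bar b|\norm{\nabla u}$. Since $\xi$ is arbitrary, \eqref{bbar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
After rescaling, we may take $r=1$. Let $w=u-v\in V_1$ and $E=(A(\cdot/\e)-\hA)\nabla u$, and let $z$ solve \eqref{dual}. Taking $\varphi=w$ in \eqref{dual}, and $\varphi=z$ in \eqref{weak} and \eqref{replacement}, we get
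\begin{equation}\label{duality}
\int_{D_1}|w|^2=\int_{D_1}G\cdot z-\int_{D_1}E\cdot\nabla z .
\end{equation}

Fix $T\in[1,1/\e]$, and put $t=\e T$ and $s=\sqrt t\ge t$. Choose $0\le\theta\le1$ with $|\nabla\theta|\le1/s$, such that $\theta=0$ where $\dist(x,\R^d\setminus D_1)\le2s$ and $\theta=1$ where this distance exceeds $3s$. Let $\Phi=\theta\nabla z$, extended by zero. By H\"older's inequality, \eqref{mollify} and \eqref{Meyers},
\[
\norm{\nabla z-\zeta_t*\Phi}_1\le\norm{(1-\theta)\nabla z}_1+Ct\norm{\nabla\Phi}_1\le C\Big(s^{\frac12-\frac1q}+\frac ts\Big)\norm{w}_1\le Ct^\kappa\norm{w}_1 .
\]
If $\theta(x)>0$, then $B(x,2t)\subset D_1$, and Lemma \ref{lem_flux} applied to $\e^{-1}u(\e\,\cdot)$ gives
\[
|\zeta_t*E(x)|^2\le C\gamma(T)^2\fint_{B(x,2t)}\big(|\nabla u|^2+|G|^2\big).
\]
By Fubini's theorem it follows that
\[
\Big|\int_{D_1}E\cdot(\zeta_t*\Phi)\Big|=\Big|\int_{\{\theta>0\}}(\zeta_t*E)\cdot\Phi\Big|\le C\gamma(T)\big\{\norm{\nabla u}_1+\norm{G}_1\big\}\norm{w}_1 .
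\]
Insert these bounds in \eqref{duality}. Since $\norm{z}_1\le C\norm{w}_1$ and $\gamma$ is bounded,
\[
\norm{w}_1\le C\big\{\gamma(T)+(\e T)^\kappa\big\}\norm{\nabla u}_1+C\norm{G}_1 .
\]
It remains to take the infimum over $T$.
\end{proof}

\section{Boundary Lipschitz estimate}

\begin{proof}[Proof of Theorems \ref{thm_DP} and \ref{thm_NP}]
Write $u=u_\e$ and $G=F-\lambda u$, so that \eqref{weak} holds. Let $r_j=4^{-j}$, and consider only those $j\ge0$ for which $r_j\ge\e$. Set
\[
K=\norm{\nabla u}_1+\norm{F}_{L^p(D_1)}+N,\qquad K_j=\max\big\{K,\norm{\nabla u}_{r_0},\dots,\norm{\nabla u}_{r_j}\big\},
\]
and
\[
\delta_j=\eta(\e/r_j)+r_j^{1-d/p}.
\]
Since $\eta$ is nondecreasing and $p>d$, \eqref{Dini_eta} gives
\begin{equation}\label{summable}
\sum_j\delta_j\le\eta(1)+\frac1{\ln4}\int_0^1\frac{\eta(s)}{s}\,ds+C\le C.
\end{equation}
Each $r\in[\e,1]$ lies in some interval $(r_{j+1},r_j]$, and then $\norm{\nabla u}_r\le CK_j$. So it suffices to show that $K_j\le CK$.

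\smallskip
\emph{Step 1: approximation.} Test the equation componentwise with a fixed bump function of integral one supported in $D_1$. Together with Poincar\'e's inequality, this gives $\lambda|\fint_{D_1}u|\le CK$. By Poincar\'e's inequality again, the averages of $u$ over $D_{r_i}$ and $D_{r_{i+1}}$ differ by at most $Cr_iK_i$. Summing, we get $\lambda\norm{u}_{r_j}\le CK_j$. Also $\norm{F}_{r_j}\le Cr_j^{-d/p}K$ by H\"older's inequality. Let $v_j$ be the homogenized replacement of $u$ in $D_{r_j}$. These bounds and Theorem \ref{thm_rate} yield
\begin{equation}\label{approx}
r_j^{-1}\norm{u-v_j}_{r_j}+r_j\norm{G}_{r_j}\le C\delta_jK_j .
\end{equation}

\smallskip
\emph{Step 2: the telescoping sum.} In the Dirichlet case $\norm{u}_1\le CK$, since $u=f$ on $\Delta_1$. Hence $\norm{v_0}_1\le CK$ by \eqref{approx}. In the Neumann case the same bound holds for $v_0-\fint_{D_1}u$. In either case \eqref{Schauder} gives $\norm{\nabla v_0}_{L^\infty(D_{1/2})}\le CK$.

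For $j\ge1$, we have $\cL_0(v_j-v_{j-1})=0$ in $D_{r_j}$, with zero Dirichlet or Neumann data on $\Delta_{r_j}$. By \eqref{Schauder}, rescaled, and \eqref{approx},
\[
\norm{\nabla(v_j-v_{j-1})}_{L^\infty(D_{r_j/2})}\le Cr_j^{-1}\norm{v_j-v_{j-1}}_{r_j}\le C(\delta_jK_j+\delta_{j-1}K_{j-1}).
\]
Adding these inequalities, we obtain
\begin{equation}\label{telescope}
\norm{\nabla v_n}_{L^\infty(D_{r_n/2})}\le CK+C\sum_{j=0}^n\delta_jK_j .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{weak} and \eqref{replacement}, the function $w=u-v_n\in V_{r_n}$ satisfies
\[
\int_{D_{r_n}}A(x/\e)\nabla w\cdot\nabla\varphi=\int_{D_{r_n}}(\hA-A(x/\e))\nabla v_n\cdot\nabla\varphi+\int_{D_{r_n}}G\cdot\varphi
\]
for all $\varphi\in V_{r_n}$. Take $\varphi=\theta^2w$, where $\theta=1$ in $D_{r_n/4}$, $\theta=0$ in $D_{r_n}\setminus D_{r_n/2}$ and $|\nabla\theta|\le C/r_n$. This gives Caccioppoli's inequality
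\[
\norm{\nabla w}_{r_{n+1}}\le C\big\{r_n^{-1}\norm{w}_{r_n}+r_n\norm{G}_{r_n}+\norm{\nabla v_n}_{L^\infty(D_{r_n/2})}\big\}.
\]
Combining it with \eqref{approx} and \eqref{telescope}, we find a constant $C_1\ge1$ such that
\[
\norm{\nabla u}_{r_{n+1}}\le\Lambda_n:=C_1K+C_1\sum_{j=0}^n\delta_jK_j .
\]
Put $\Lambda_{-1}=C_1K$. The sequence $\Lambda_n$ is nondecreasing, so $K_n\le\Lambda_{n-1}$, and therefore $\Lambda_n\le(1+C_1\delta_n)\Lambda_{n-1}$. By \eqref{summable},
\[
K_n\le C_1K\exp\Big(C_1\sum_j\delta_j\Big)\le CK.\qedhere
\]
\end{proof}

\section{Application: a condition on the coefficients alone}

The term $\norm{\psi^*-\nabla\chi_T^*}_{B^2}$ entered only through the bound \eqref{bbar} for $\bar b$. We now remove it by applying \eqref{flux} to the approximate correctors themselves. We use the qualitative fact that $\norm{\psi-\nabla\chi_S}_{B^2}\to0$ as $S\to\infty$; see \cite[Section 3]{SZ}.

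\begin{proof}[Proof of Theorem \ref{thm_rho}]
Let $\xi'\in\R^{m\times d}$ be a unit matrix and $S\ge T$. Apply \eqref{flux} to
\[
u(x)=\xi'x+\chi_S(x)\xi',\qquad G=-S^{-2}\chi_S\xi'.
\]
Average over $x\in B_R$ and let $R\to\infty$. By \eqref{shell}, the convolutions on the left do not affect the limit. The averages of $\nabla u$ tend to $\xi'$. Since $\ag{(A-\hA)(\xi'+\psi\xi')}=0$, the averages of $(A-\hA)\nabla u$ are at most $C\norm{\psi-\nabla\chi_S}_{B^2}$ in the limit. On the right, Fubini's theorem, \eqref{cover} and \eqref{energy} give the bound
\[
C\gamma_0(T)\big\{\norm{\nabla u}_{B^2}+T\norm{G}_{B^2}\big\}\le C\gamma_0(T).
\]
Hence $|\bar b\cdot\xi'|\le C\gamma_0(T)+C\norm{\psi-\nabla\chi_S}_{B^2}$. Letting $S\to\infty$, we conclude that $|\bar b|\le C\gamma_0(T)$.

Consequently Lemma \ref{lem_flux} and Theorem \ref{thm_rate} hold with $\gamma_0$ in place of $\gamma$. By \eqref{cover}, the corresponding function $\eta$ satisfies
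\[
\eta(\e)\le C\rho_k(\e^{-1/6},\e^{-1/6})+\e^{1/6}+\e^{\kappa/2}.
\]
So \eqref{Dini_rho} implies \eqref{Dini_eta}, and Section 4 applies without change.
\end{proof}

\end{document}
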